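\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Adler function and Bjorken polarized sum rule: The conformal anomaly expansion to all orders and its exact coefficient functions in $\mathcal N=2$ $SU(N_c)$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-fold expansion of the nonsinglet Adler function and of the Bjorken polarized sum rule, in powers of the conformal anomaly and of the coupling, has been established through $O(\alpha_s^4)$ and assumed at $O(\alpha_s^5)$. We prove that in massless QCD it exists and is unique to all orders, and give its coefficients by one inversion formula. We then sum the series in the coupling in the non-conformal $SU(N_c)$ theory with $\mathcal N=2$ supersymmetry. There, the terms of the flat-space Adler function that are linear and quadratic in the anomaly are expressed, to all orders in $\alpha_s$, through a matrix integral. The same integral reproduces every known maximal-weight $\zeta$-term of the corresponding QCD functions, for a general gauge group. The continuation of this agreement to the $\zeta_9$-term at $O(\alpha_s^5)$ is stated as a conjecture.
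\end{abstract}
\maketitle

In massless QCD the nonsinglet Adler function $D$ and the nonsinglet coefficient function $C$ of the Bjorken polarized sum rule are connected by the generalized Crewther relation \cite{Crewther,BK}
\begin{equation}\label{CBK}
D\,C=1+B\,K(a),\qquad B\equiv\frac{\beta(a)}{a}=-\sum_{j\ge0}\beta_ja^{j+1}.
\end{equation}
Here $a=\alpha_s(Q^2)/\pi$ is the $\overline{\rm MS}$ coupling, $B$ is the conformal anomaly, and the coefficients of $K$ are polynomials in $t\equiv T_Fn_f$. The relation has been verified through $O(a^4)$ \cite{BCK}, and arguments for all orders were given in \cite{allorders}.

Kataev and Mikhailov \cite{KM} rearranged the right-hand side of (\ref{CBK}) in powers of $B$. Cveti\v{c} and Kataev \cite{CK} then found that, through $O(a^4)$, each factor can be arranged in this way:
\begin{equation}\label{twofold}
F=1+\sum_{n\ge0}B^nF_n(a),\qquad F_n(a)=\sum_{r\ge1}F_n^{(r)}a^r,\qquad F=D,\,C,
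\end{equation}
with $t$-independent $F_n^{(r)}$. They obtained the coefficients with $n+r\le4$ from a system of linear equations. In \cite{GKM} the form (\ref{twofold}) was assumed at $O(a^5)$, an approach that was said in \cite{BM} to need further verification. In \cite{KMol} it was tested on other quantities at low orders, and its general validity was raised as a question.

This leaves two problems: whether (\ref{twofold}) holds to all orders, and whether any function multiplying a positive power of $B$ can be found in full. We solve the first in QCD, and the second in its $\mathcal N=2$ supersymmetric counterpart.

(A) {\it In massless QCD with any simple gauge group, the expansions (\ref{twofold}) exist and are unique to all orders.} To write them down, eliminate $t$ in favor of $y=-\beta_0a$, where $\beta_0=11C_A/12-t/3$. Put $G(a,y)=F-1$ and $\Delta(a,y)=B-y$. Then
\begin{equation}\label{Lagrange}
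\sum_{n\ge0}B^nF_n(a)=\bigg[G+\sum_{p\ge1}\frac{(-1)^p}{p!}\,
\partial_y^{\,p-1}\big(\Delta^p\,\partial_yG\big)\bigg]_{y=B}.
\end{equation}

For the second result consider $\mathcal N=2$ $SU(N_c)$ theory with $n_f$ massless fundamental hypermultiplets. We use the coupling that runs exactly at one loop and is continuous across a hypermultiplet threshold at $\mu=M$ (the $\overline{\rm DR}$ normalization). Thus $B=-\beta_0a$, now with $\beta_0=(C_A-T_Fn_f)/2$. Define
\begin{equation}\label{h}
h(x)=\sum_{k\ge1}\bigg[k\ln\Big(1+\frac{x^2}{k^2}\Big)-\frac{x^2}{k}\bigg]
=\sum_{p\ge2}\frac{(-1)^{p+1}}{p}\,\zeta_{2p-1}x^{2p},
\end{equation}
and the following integral over $\phi=\phi^bT^b$ in the Lie algebra:
\begin{equation}\label{W}
W(a)=-\frac1{d_R}\,
\frac{\int d\phi\;e^{-\phi^b\phi^b/a-S}\;\Tr_F\,h''(\phi)}{\int d\phi\;e^{-\phi^b\phi^b/a-S}},
\qquad S=n_f\Tr_F\,h(\phi)-\Tr_A\,h(\phi).
\end{equation}
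The traces are in the fundamental and adjoint representations, and $d_R=N_c$. Substitute $n_f=(C_A-2\beta_0)/T_F$ and write $W=W_0+\beta_0W_1+O(\beta_0^2)$.

(B) {\it In this theory, to all orders in $a$,}
\begin{equation}\label{exact}
D_0=0,\qquad D_1=a\,\frac{dW_0}{da},\qquad D_2=-\frac{d}{da}\big(W_1+2aD_1\big).
\end{equation}
The first equality is the known non-renormalization of the flavor central charge. The other two are, to our knowledge, new. Through $O(\alpha_s^5)$ in $D$ they give
\begin{align}
D_1={}&3\zeta_3s_1a-15\zeta_5s_2a^2+\Big[\frac{315}{4}\zeta_7s_3+\frac{27}{2}\zeta_3^2X\Big]a^3\nonumber\\
&-\Big[\frac{945}{2}\zeta_9s_4+15\zeta_3\zeta_5\Big(\big(9C_F+\tfrac12C_A\big)X+2Y\Big)\Big]a^4+\dots,\label{D1}\\
D_2={}&-12\zeta_3s_1a+\big(90\zeta_5+27\zeta_3^2\big)s_2a^2\nonumber\\
&-\Big[630\zeta_7s_3+108\zeta_3^2X
+30\zeta_3\zeta_5\Big(3s_3+\frac{6s_2^2}{C_F}+\frac{2d_{FF}}{T_F}\Big)\Big]a^3+\dots\label{D2}
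\end{align}
Here $d_{FF}=d_F^{abcd}d_F^{abcd}/d_R$, $d_{FA}=d_F^{abcd}d_A^{abcd}/d_R$, and
\[
X=C_FC_A(C_F-C_A),\qquad Y=C_Ad_{FF}/T_F-d_{FA}.
\]
The $s_r$ are defined by the Gaussian ($S=0$) moments $\langle\Tr_F\phi^{2r}\rangle_0=d_R\,(2r-1)!!\,s_r\,(a/2)^r$. They are known \cite{Fiol}:
\begin{align}
&s_0=1,\qquad s_1=C_F,\qquad s_2=C_F^2-\tfrac16C_FC_A,\qquad
s_3=C_F^3-\tfrac12C_F^2C_A+\tfrac1{12}C_FC_A^2,\nonumber\\
&s_4=C_F^4-C_F^3C_A+\tfrac5{12}C_F^2C_A^2-\tfrac5{72}C_FC_A^3+\tfrac1{15}d_{FA}.\label{s}
\end{align}

We first prove (A). The proof is elementary and makes systematic the recursive pattern noticed in \cite{KMol}. An internal quark loop has at least two vertices, so it costs at least one power of $a$. In $D-1$ and $C-1$ one more power is spent on the quark line that carries the currents. Counterterms obey the same counting. Hence $\beta_j$ has degree at most $j+1$ in $t$, and the coefficients $d_k$, $c_k$ of $a^k$ in $D$, $C$ have degree at most $k-1$.

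Now $a^kt^j=a^{k-j}(11C_Aa/4+3y)^j$ is homogeneous of degree $k$ in $(a,y)$. It follows that $G$ is a power series in $a$ and $y$ divisible by $a$, and that $\Delta$ is a power series starting at degree two. In particular, $a^rB^n$ equals $a^ry^n$ plus terms of higher degree.

Suppose that the $F_n^{(r)}$ with $n+r<k$ have been fixed, and subtract their contributions from $G$. The remainder starts at degree $k$ and is divisible by $a$. Its lowest part is therefore a combination of $a^{k-n}y^n=a^k(-\beta_0)^n$ with $0\le n\le k-1$. These are linearly independent polynomials in $t$, so the $F_n^{(k-n)}$ exist and are unique. This completes the induction.

The series so constructed is $G$ evaluated at the solution $y$ of $y=B-\Delta(a,y)$, and (\ref{Lagrange}) is Lagrange's inversion formula for it. The $p$th term starts at degree $p+2$, so only finitely many terms contribute at each order. For example, the part of degree three is $a^3(d_3+\beta_1D_1^{(1)})$ taken at $t=11C_A/4+3B/a$.

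Only the degree bounds were used, so (A) holds for every quantity and scheme that obey them. The proof also allows either treatment of the light-by-light invariants such as $n_fd_{FF}$. One may keep them as independent constants, as in \cite{CK}, or express all $n_f$-dependence through $t$. The expansion is unique once this choice is made.

In the conformal limit, the equation $B=0$ has a unique series solution $t=t_*(a)=11C_A/4+O(a)$, and (\ref{twofold}) gives
\begin{equation}\label{BZ}
1+F_0(a)=F\big(a,t_*(a)\big).
\end{equation}
With the second treatment of the light-by-light terms this is the value of $F$ at the Banks--Zaks fixed point \cite{BZ}. A similar identification for the skeleton expansion was made in \cite{BGGR}. Setting $t=t_*$ in (\ref{CBK}) gives $(1+D_0)(1+C_0)=1$. Conversely, this identity removes the $B^0$ term from $DC-1$ and leaves the two-fold form of \cite{KM}, which implies (\ref{CBK}). These three forms of the Crewther relation are thus equivalent at every order.

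The multinomial theorem turns (\ref{twofold}) into a $\{\beta\}$-expansion \cite{Mikh}. The coefficient of $\beta_0^{m_0}\beta_1^{m_1}\cdots$ in $d_k$ is
\begin{equation}
d_k[m_0,m_1,\dots]=\frac{(-1)^n\,n!}{m_0!\,m_1!\cdots}\,D_n^{(r)},\qquad
n=\sum_jm_j,\quad r=k-\sum_j(j+1)m_j,
\end{equation}
and likewise for $c_k$. For $k=5$ these are the relations of \cite{GKM}, which now need no assumption. They do not constrain the value of $d_5$, because the $k$ coefficients with $n+r=k$ correspond one-to-one to those of the polynomial $d_k(t)$. Finding the functions $D_n$ requires dynamical information, and we turn to the derivation of (B).

Couple the hypermultiplets to a background abelian vector multiplet $V$, with charges $q_f$ such that $\sum q_f=0$, and put $\kappa=d_R\sum q_f^2$. The vector in $V$ is the external photon, and its complex scalar $m$ gives masses $q_fm$. Let $\Gamma[V]$ be the part of $-\ln Z$ quadratic in $V$.

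Let $I[V]$ be the kinetic action of $V$, normalized so that a dynamical multiplet would have the action $I/a$. It is super-Weyl invariant. It consists of the chiral superspace integral of the squared field strength $\mathcal W^2=m^2+\dots$ and the conjugate integral. We write $I_\Sigma$ for the same expression with a chiral superfield $\Sigma$ inserted in the first integral and $\bar\Sigma$ in the second.

In flat space supersymmetry leaves a single form factor: $\Gamma$ is $\kappa I/2$ with $\Pi(Q)$ inserted, and $D=-d\Pi/d\ln Q^2$. On the supersymmetric four-sphere of radius $\rho$, with a constant supersymmetric mass $m$, one has $I=\rho^2m^2$. There we define $\Pi_S(\rho)$ by $\Gamma=\kappa\rho^2m^2\Pi_S/2$. The same local term renormalizes $\Pi$ and $\Pi_S$. A superscript $0$ denotes the free theory.

We use three standard results.

(i) {\it Localization} \cite{Pestun}. The perturbative partition function on the sphere is an integral over a constant adjoint scalar $\phi/\rho$, with weight $e^{-\phi^b\phi^b/a(\mu)}$ times free determinants. A hypermultiplet component of total mass $x/\rho$ contributes $\exp[-h(x)-x^2\Pi_S^0/2]$, where $\Pi_S^0=\ln\mu^2\rho^2+{\rm const}$. The vector multiplet contributes the inverse of the factor for an adjoint hypermultiplet without bare mass.

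(ii) {\it The super-Weyl Ward identity.} Promote $1/a(\mu)$ to a chiral superfield $\mathcal T$. Let a background be obtained from flat space by a super-Weyl transformation with chiral parameter $\Sigma$, normalized by $ds^2=e^{{\rm Re}\,\Sigma}dx^2$. The supersymmetric sphere is such a background \cite{superWeyl}. If $V'$ is the flat-space image of $V$, then
\begin{equation}\label{Weyl}
\Gamma_\Sigma[\mathcal T,V]=\Gamma_{\rm flat}[\mathcal T-\beta_0\Sigma,V']+\frac\kappa2\,I_\Sigma[V'].
\end{equation}
The two $\Sigma$-dependent terms are the anomalies of the gauge and flavor couplings. They are one-loop exact, because they are holomorphic in $\mathcal T$ and perturbation theory does not depend on the $\theta$-angle \cite{holomorphy}.

(iii) {\it A selection rule} \cite{OPE}. In an $\mathcal N=2$ superconformal theory, the operator product of two flavor-current multiplets contains only multiplets whose primaries are neutral under the abelian R-symmetry. Let $\Phi$ be the trace of the square of the adjoint scalar. It is a charged primary of dimension two, so its three-point function with any two members of the current multiplet vanishes at separated points.

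The first step is to compute $\Pi_S$. In our normalization a hypermultiplet of mass $M=\mu$ does not contribute to kinetic terms at long distances. From $h'(x)=-2x[\gamma_E+{\rm Re}\,\psi(1+ix)]$ one has $h''(x)\simeq-\ln x^2-2\gamma_E-2$ at large $x$. The requirement $\Pi_S^0+h''(\rho\mu)\to0$ then fixes the constant in (i). In flat space a hypermultiplet gives $-\int_0^1dz\,\ln[(M^2+z(1-z)Q^2)/\mu^2]$. For massless fields, therefore,
\begin{equation}\label{free}
\Pi_S^0=\ln\mu^2\rho^2+2\gamma_E+2,\qquad \Pi^0=\ln\frac{\mu^2}{Q^2}+2,
\end{equation}
and the two coincide at $\rho=e^{-\gamma_E}/Q$.

Now insert $x=\phi+q_f\rho m$ in (i). The quadratic parts of the determinants shift the Gaussian coupling, and the rest gives $S$ of Eq.~(\ref{W}). At second order in $m$ the product of two first derivatives is proportional to $(\sum q_f)^2$ and drops out. We obtain
\begin{equation}\label{PiS}
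\Pi_S=\Pi_S^0-W(\hat a),\qquad \frac1{\hat a}=\frac1{a(\mu)}-\beta_0\Pi_S^0.
\end{equation}

The second step concerns the conformal theory, $\beta_0=0$, in flat space. We show that the first-order response of $\Gamma$ to an arbitrary chiral variation $\delta\mathcal T$ is local:
\begin{equation}\label{local}
\delta\Gamma_{\rm flat}=\frac\kappa2\,\lambda(a)\,I_{\delta\mathcal T}[V]
\end{equation}
for some series $\lambda(a)$. The response has the form $\int d^4x\,d^4\theta\;\delta\mathcal T\,\mathcal O$ plus its conjugate, with $\mathcal O$ a chiral superfield. Supersymmetry fixes $\mathcal O$ from its lowest component, which is proportional to $\langle\Phi(x)\rangle$ at second order in $V$. The sources in $V$ have dimension at least one and couple to operators of dimension at most three. There are four kinds of contribution.

(a) The point $x$ and the two sources are all separated. This contribution vanishes by (iii).

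(b) Exactly one source is at $x$. The contact term is a gauge-invariant operator of dimension at most $2+3-4=1$. Only the identity qualifies, and it has no connected correlator with the remaining operator.

(c) The two sources coincide away from $x$; this includes the seagull vertices. They multiply an operator of dimension at most two, and among such operators only $\bar\Phi$ correlates with $\Phi$. The result is $\int d^4x'\,P(x')/(x-x')^4$, with $P$ a quadratic form in $V$ without derivatives. The kernel $1/(x-x')^4$ has no scale-invariant extension to $x=x'$, and adding a local term cannot repair this. But by (\ref{Weyl}) at $\beta_0=0$, the $\delta\mathcal T$-dependent part of $\Gamma$ is exactly scale invariant. Hence $P=0$.

(d) All three points coincide. Dimension and gauge invariance allow only $m^2$, $m\bar m$ and $\bar m^2$, and chirality leaves $m^2$.

Thus $\mathcal O\propto\mathcal W^2$. Parity gives the conjugate term the same coefficient, which proves (\ref{local}).

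The third step compares the sphere with flat space for $\beta_0\ne0$. Every perturbative coefficient of $\Gamma/\kappa$ is a polynomial in $n_f$, and hence in $\beta_0$. We write $\equiv$ for equality modulo $\beta_0^2$, order by order in $a(\mu)$. Expand (\ref{Weyl}) in the shift $-\beta_0\Sigma$. The linear term already carries a factor $\beta_0$, so it may be evaluated in the conformal theory by (\ref{local}). This gives
\begin{equation}\label{first}
\Gamma_\Sigma[V]\equiv\Gamma_{\rm flat}[V']+\frac\kappa2\,\chi\,I_\Sigma[V'],\qquad \chi=1-\beta_0\lambda.
\end{equation}
For constant $\Sigma$ this says that $-d\Pi/d\ln Q^2\equiv\chi$. Hence $\Pi\equiv\chi\Pi^0+\eta$ with $\eta$ independent of $Q$, that is,
$\Gamma_{\rm flat}\equiv\chi\Gamma^0_{\rm flat}+\kappa\eta I/2$.
The free theory satisfies (\ref{first}) exactly with $\chi=1$, and $I$ is super-Weyl invariant. Therefore
\begin{equation}\label{second}
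\Gamma_\Sigma\equiv\chi\,\Gamma_\Sigma^0+\frac\kappa2\,\eta\,I
\end{equation}
with the same $\chi$ and $\eta$.

For the sphere, $\Sigma$ is singular at the pole that is sent to infinity. We first take $V$ to vanish near that pole; by (\ref{local}), the values of $\Sigma$ there then have no effect at this order. Since $\Gamma$ is quadratic in $V$ and the pole is arbitrary, (\ref{second}) holds for all $V$. In particular $\Pi_S\equiv\chi\Pi_S^0+\eta$, and (\ref{free}) gives
\begin{equation}\label{match}
\Pi_S(e^{-\gamma_E}/Q)-\Pi(Q)=O(\beta_0^2).
\end{equation}

The last step gains one more power of $\beta_0$. The difference (\ref{match}) needs no subtraction, so it depends on $Q$ only through $a=a(Q)$. On it $d/d\ln Q^2$ acts as $-\beta_0a^2\partial_a$, and its derivative is $O(\beta_0^3)$. At $\mu=Q=e^{-\gamma_E}/\rho$, Eq.~(\ref{PiS}) gives $1/\hat a=1/a-2\beta_0$. Differentiating (\ref{PiS}) at fixed $\mu$, we find
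\begin{equation}\label{master}
D=1-\beta_0\,\hat a^2\,W'(\hat a)+O(B^3),\qquad \hat a=\frac{a}{1+2B}.
\end{equation}
With $\hat a=a-2aB+O(B^2)$ and $\beta_0=-B/a$, this becomes
\[
D=1+B\,aW_0'-B^2\big(W_1+2a^2W_0'\big)'+O(B^3),
\]
which is (\ref{exact}).

The explicit series follow from Wick's theorem with the propagator $v=a/2$. For later use take $S=\nu_F\Tr_Fh+\nu_A\Tr_Ah$ with general weights, and define
\[
U_1=\nu_FT_F\frac{s_2}{C_F}+\frac56\nu_AC_A^2,\qquad
U_2=\nu_FT_F\frac{s_3}{C_F}+\frac7{12}\nu_AC_A^3,\qquad
U_d=\nu_Fd_{FF}+\nu_Ad_{FA}.
\]
If $N_A$ is the dimension of the group, then $\langle S\rangle_0/N_A=-\frac32\zeta_3U_1v^2+5\zeta_5U_2v^3+\dots$ The first-order change of $\langle\phi^b\phi^b\rangle$ is $-2v^2\partial_v\langle S\rangle_0$. The quartic trace is joined to the quartic vertex by two or by four lines. Up to $O(v^5)$ corrections,
\begin{align}
\langle\Tr_F\phi^2\rangle/d_R&=s_1\big(v+6\zeta_3U_1v^3-30\zeta_5U_2v^4\big),\nonumber\\
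\langle\Tr_F\phi^4\rangle/d_R&=3s_2v^2+\zeta_3\big(36s_2U_1+12U_d\big)v^4,\label{moments}
\end{align}
and the higher moments are Gaussian. Inserting these in
$-h''=6\zeta_3x^2-10\zeta_5x^4+14\zeta_7x^6-18\zeta_9x^8+\dots$,
with $\nu_FT_F=C_A-2\beta_0$ and $\nu_A=-1$, gives (\ref{D1}) and (\ref{D2}).

The coefficients $D_n^{(1)}$ provide a check that does not use (i)--(iii). They come from one vector-multiplet propagator dressed with hypermultiplet bubbles. Take the correlator of the scalar bilinear in the current multiplet, with external momentum $p$, scalar momenta $\ell$, $\ell'$, $\ell-p$, $\ell'-p$, and exchanged momentum $k=\ell-\ell'$. In Feynman gauge, the exchange of the gluon and the auxiliary fields has the numerator
\[
(\ell+\ell')\cdot(\ell+\ell'-2p)+k^2=\ell^2+\ell'^2+(\ell-p)^2+(\ell'-p)^2-2p^2.
\]
The self-energy of each scalar line has the numerator $(\ell+\ell')^2-6\ell'^2-3k^2-8k\cdot\ell'=-2\ell^2$. Its four terms come from the gluon, the seagulls, the auxiliary fields and the gauginos. The two self-energies cancel all of the exchange numerator except $-2p^2$.

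What remains is the two-loop propagator integral with five lines. With index $1+u$ on the central line its value is \cite{Kazakov}
\[
J(u)=8\sum_{j\ge1}\frac{(-1)^{j+1}j}{(j^2-u^2)^2}=6\zeta_3+15\zeta_5u^2+\dots
\]
The undressed contribution to $\Pi$ is $-C_FaJ(0)/2$, and each bubble inserts $\beta_0a[\ln(\mu^2/k^2)+2]$. Therefore
\begin{equation}\label{chain}
D_n^{(1)}=C_F\,(-\partial_u)^n\Big[-\tfrac12\,e^{2u}\,uJ(u)\Big]_{u=0}.
\end{equation}
For $n=0,1,2$ this gives $0$, $3\zeta_3C_F$ and $-12\zeta_3C_F$, in agreement with (\ref{exact}). For $n=3$ it gives $(36\zeta_3+45\zeta_5)C_F$, of which the explicit term in (\ref{master}) supplies only $36\zeta_3C_F$. The remainder in (\ref{master}) is thus nonzero at order $B^3$.

A second check comes from a single adjoint hypermultiplet, which is the $\mathcal N=4$ theory. With $\xi=C_Aa/4$ one finds $-W_0=-12\zeta_3\xi+100\zeta_5\xi^2-980\zeta_7\xi^3+\dots$ These are the $O(\varepsilon)$ coefficients of the normalized protected two-point function computed to three loops in $4-2\varepsilon$ dimensions \cite{Bianchi}.

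We now compare with QCD. Give $\zeta_k$ the weight $k$, with weights adding in products. By (\ref{h}), a term of $D_1^{(r)}$ with $p$ vertices from $S$ has weight $2r+1-p$. In the $\mathcal N=2$ theory the part of maximal weight is therefore, for every $r$,
\begin{equation}\label{top}
D_1^{(r)}\Big|_{2r+1}=(-1)^{r+1}\,2^{1-r}\,r\,(2r+1)!!\;\zeta_{2r+1}\,s_r.
\end{equation}
Among the QCD coefficients of \cite{CK}, the complete list of terms of weight $2r+n$ in $D_n^{(r)}$ is
\begin{align}
D_1^{(1)}&:\ 3\zeta_3C_F,\qquad\qquad
D_1^{(2)}:\ \zeta_5\Big(-15C_F^2+\frac52C_FC_A\Big),\nonumber\\
D_1^{(3)}&:\ \zeta_7\Big(\frac{315}{4}C_F^3-\frac{315}{8}C_F^2C_A+\frac{105}{16}C_FC_A^2\Big),\nonumber\\
D_2^{(2)}&:\ \zeta_3^2\Big(27C_F^2-\frac92C_FC_A\Big),\qquad\qquad
D_3^{(1)}:\ 45\zeta_5C_F.\label{list}
\end{align}
All nine numbers equal those in (\ref{D1}), (\ref{D2}) and (\ref{chain}). The coefficients $D_0^{(r)}$ with $r\le4$ and $D_2^{(1)}$ have no such term in either theory.

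For $r=1$ the agreement can be proved for every $n$. In QCD the bracket in (\ref{chain}) is replaced by the renormalon function \cite{renormalon}
\[
\frac{8e^{5u/3}}{2-u}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2}
=\frac{e^{5u/3}}{(1-u)(1-u/2)}\bigg[-\frac12uJ(u)+\frac1{(1-u)^2}-\frac1{(2-u)^2}\bigg].
\]
The second form follows from $4wk/(k^2-w^2)^2=(k-w)^{-2}-(k+w)^{-2}$ and shifts of $k$. The coefficient of $u^n$ in $uJ(u)$ is a rational multiple of $\zeta_{n+2}$. In both theories the prefactor is $1+O(u)$ with rational Taylor coefficients. The terms of weight $n+2$ are therefore the same.

The one remaining $\zeta_3^2$-term of the QCD Adler function, $\frac{99}{4}\zeta_3^2X$ in $D_1^{(3)}$, is also reproduced. For this one weights the traces in $S$ by the QCD shares of $\beta_0=-\frac12(\nu_FT_F+\nu_AC_A)$, namely $\nu_F=2n_f/3$ and $\nu_A=-11/6$. With $n_i$ fermions in representations of index $T_i$ and Casimir $C_i$, the term $\frac92\zeta_3^2C_FU_1a^3$ of $W$ then gives
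\begin{equation}
d_4\big|_{\zeta_3^2}=-9\zeta_3^2\,C_F\,\beta_0
\Big[\sum_in_iT_i\Big(C_i-\frac{C_A}{6}\Big)-\frac{55}{24}C_A^2\Big].
\end{equation}
This agrees with all five $\zeta_3^2$-coefficients of Chetyrkin's five-loop result for arbitrary representations \cite{Chet}. For the Bjorken sum rule we observe that the maximal-weight part of $C_1^{(r)}$ in \cite{CK}, $r\le3$, is (\ref{top}) with $s_r$ replaced by $C_Fs_{r-1}-s_r$.

Several earlier approaches are close to (B). Mass derivatives of the sphere partition function were related to integrated correlators of the conformal $\mathcal N=4$ theory in \cite{BCPW}. The closest result is that of \cite{GMNW}: for the $\mathcal N=4$ theory in $4-2\varepsilon$ dimensions, localization matches flat-space two-point functions at order $\varepsilon$ but not at order $\varepsilon^2$. In non-conformal $\mathcal N=2$ theories, localization has been matched to flat-space chiral correlators and Wilson loops at two and three loops \cite{Billo}. The exact $\mathcal N=1$ formula of \cite{SS} expresses the Adler function through the matter anomalous dimension, which must itself be computed order by order. By contrast, (\ref{exact}) is explicit at all orders in the coupling and reaches second order in the breaking of conformal symmetry. This is made possible by the locality property (\ref{local}).

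Statement (A) does not conflict with the different $\{\beta\}$-expansion coefficients of \cite{Mikh,BM}. Those works vary the $\beta_j$ independently by adding fermions in other representations, whereas (\ref{twofold}) varies only the number of quarks.

The agreement (\ref{list}) resembles the maximal transcendentality principle of Kotikov and Lipatov \cite{KL}. We have established it for $n+r\le4$, and for $r=1$ with any $n$, but have no general proof. We conjecture that (\ref{top}) holds in QCD for all $r$. The six-loop coefficient $d_5$ would then contain
\begin{equation}
d_5[1]\Big|_{\text{weight }9}=\frac{945}{2}\,\zeta_9\,s_4,
\end{equation}
which equals $\frac{1085}{6}\zeta_9$ for $SU(3)$. The element $d_5[1]$ is one of the four left undetermined in \cite{GKM}, so a direct $O(\alpha_s^5)$ calculation would test the conjecture.

\end{document}
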